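\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\vvert}{|\!|\!|}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{A short proof of the eigenvalue criteria for minimal Cantor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durand, Frank and Maass characterized the measurable eigenvalues of a minimal
Cantor system of finite rank by means of exponential sums read on a
Bratteli-Vershik representation. We give a short proof of their theorem, in which
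the eigenfunction is obtained as a weak limit. The argument yields a zero-one law
that holds for representations of any rank. We also give short proofs of their two
other criteria, for continuous eigenvalues and for systems of exact finite rank.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a dynamical system describe the rotations onto which it
factors, topologically when the eigenfunctions are continuous and measurably
otherwise. Every minimal Cantor system is encoded by an ordered Bratteli diagram
\cite{hps}, so one would like to read both kinds of eigenvalues from the diagram.

For substitutions this question goes back to Dekking \cite{dekking} and Host
\cite{host}. It was answered for linearly recurrent systems in \cite{cdhm,bdm05}.
Necessary conditions for systems of finite rank were found in \cite{bdm10}, and
Toeplitz systems of finite rank were treated in \cite{dfm15}. Durand, Frank and
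Maass \cite{dfm19} then proved three general criteria. The central one, their
Theorem~10, characterizes the measurable eigenvalues of all systems of finite
rank. Their Theorem~2 characterizes continuous eigenvalues in any rank, and their
Theorem~17 is a criterion in the form of a series for exact finite rank. Later work
has turned to $S$-adic representations that need not be proper: finitary ones are
studied in \cite{bcy}, and the criterion for continuous eigenvalues is generalized
in \cite{bce}. We know of no proof of \cite[Theorem~10]{dfm19} other than the
original one.

The difficult half of that theorem is the construction of an eigenfunction. In
\cite{dfm19} a phase is attached to each tower in such a way that the resulting
approximate eigenfunctions converge almost everywhere along a subsequence, and a
criterion from \cite{bdm05} is then applied. For this the phases of different levels
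must be compatible. Compatibility is obtained through a telescoping based on the
pointwise ergodic theorem, a concentration lemma on the circle, a quasi-additivity
lemma, a Borel-Cantelli argument and a diagonal extraction
\cite[Lemmas~9 and 11--15]{dfm19}.

The point of this article is that no compatibility is needed. Whatever the phases
are, every weak limit of the approximate eigenfunctions satisfies the eigenvalue
equation. It only remains to make the limit nonzero. To do so we choose the phases,
separately at each level, to maximize the integral over one fixed cylinder. The
maximum is a weighted sum of the very moduli that appear in the criterion. This
takes one paragraph (Proposition~\ref{prop:zeroone}(ii)) and uses no hypothesis on
the rank. The full statement of \cite[Theorem~10]{dfm19} follows in a few lines
(Theorem~\ref{theo:main}).

We also prove the other two criteria, by shortening the original arguments. For
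continuous eigenvalues (Theorem~\ref{theo:cont}) we keep the exchange of an edge
with a maximal edge used in \cite{bdm10,dfm19}, but an inequality between diameters
removes the preliminary study of the vectors of heights modulo $1$. For exact finite
rank (Theorem~\ref{theo:exact}) we keep the Markov chain used in
\cite{bdm05,dfm19}, but a single variance bound now suffices. In the measurable case
our proofs of necessity are the usual martingale arguments of
\cite{bdm05,bdm10,dfm19}. No result of these papers is assumed. The only
tools beyond elementary ones are the convergence of conditional expectations along a
generating filtration and the weak sequential compactness of the unit ball of a
Hilbert space.

Some of the ideas have a longer history. Passing to a weak limit of almost invariant
vectors is a classical way of proving the mean ergodic theorem \cite{yk}. Up to
conventions, the matrices $Z_{m,n}$ below are the twisted matrix products of Bufetov
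and Solomyak \cite{bs}. For rank one transformations, Choksi and Nadkarni \cite{cn}
characterize eigenvalues by a condition that amounts to the convergence of an
infinite product of moduli of exponential sums, and Proposition~\ref{prop:zeroone}
can be seen as a matrix analogue of their result.

Section~\ref{sec:def} fixes the notation, which is that of \cite{dfm19}.
Section~\ref{sec:cont} deals with continuous eigenvalues. Section~\ref{sec:meas}
deals with measurable eigenvalues; the proof of the main theorem given there does
not depend on Section~\ref{sec:cont}. Section~\ref{sec:appl} records two
consequences of the method.

\section{Definitions and notation}\label{sec:def}

\subsection{Dynamical systems and eigenvalues}
A \emph{minimal Cantor system} $(X,T)$ is a homeomorphism $T$ of a Cantor set $X$
with every orbit dense. Throughout, $\alpha$ is real and
$\lambda=\exp(2i\pi\alpha)$. For $t\in\RR$ we write
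$\lambda^t=\exp(2i\pi\alpha t)$, and $\vvert t\vvert$ is the distance from $t$ to
$\ZZ$.

We call $\lambda$ a \emph{continuous eigenvalue} if the equation
$f\circ T=\lambda f$ has a nonzero continuous solution. Given an ergodic probability
measure $\mu$, we call $\lambda$ an \emph{eigenvalue for $\mu$} if the equation has
a nonzero solution in $L^2(\mu)$. In both cases $|f|$ is invariant, hence constant,
and we normalize it to be $1$.

We say that $a_{m,n}\to a$ as $m\to+\infty$ \emph{uniformly for $n>m$} if
$\sup_{n>m}|a_{m,n}-a|\to0$.

\subsection{Bratteli-Vershik representations}

\subsubsection{Ordered Bratteli diagrams}
A Bratteli diagram has vertex sets $V_0=\{v_0\}$ and $V_n=\{1,\dots,d_n\}$, and
finite sets $E_n$ of edges going from $V_{n-1}$ to $V_n$, for $n\geq1$. Some edge
starts at each vertex, and some edge ends at each vertex other than $v_0$. For $m<n$
let $E_{m,n}$ be the set of paths from $V_m$ to $V_n$, and let $P_{m,n}(u,v)$ be the
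number of those going from $u$ to $v$. Put $M_n=P_{n-1,n}$ and
$h_n(v)=P_{0,n}(v_0,v)$, so that
\begin{equation}\label{eq:heights}
h_n(v)=\sum_{u\in V_m}h_m(u)P_{m,n}(u,v).
\end{equation}

The diagram is \emph{ordered} if the edges ending at each vertex are totally
ordered. Two paths of $E_{m,n}$ with the same end are then compared at the last edge
where they differ. Let $X$ be the space of infinite paths $x=(x_1,x_2,\dots)$ issued
from $v_0$, with the topology generated by the cylinders. Suppose that exactly one
path $x_{\max}$ consists of maximal edges, and exactly one path $x_{\min}$ of minimal
edges. The \emph{Vershik map} $T$ sends $x_{\max}$ to $x_{\min}$, and in any other
path it replaces the shortest non maximal initial segment by its successor. When
$(X,T)$ is a minimal Cantor system, we say that it is given by this
\emph{Bratteli-Vershik representation}.

The representation is \emph{proper} if
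\begin{itemize}
\item[(H1)] $h_1=(1,\dots,1)$;
\item[(H2)] $M_{n+1}(u,v)>0$ for all $n\geq1$, $u\in V_n$ and $v\in V_{n+1}$;
\item[(H3)] for $n\geq1$, each maximal edge of $E_{n+1}$ starts at the vertex
$d_n\in V_n$.
\end{itemize}
It has \emph{finite rank $d$} if $d_n=d$ for all $n\geq1$.

\subsubsection{Kakutani-Rohlin partitions}
Let $B_n(v)$ be the cylinder of the maximal path from $v_0$ to $v\in V_n$, and let
$B_n=\bigcup_{v\in V_n}B_n(v)$. The clopen sets $B_n$ decrease to $\{x_{\max}\}$.
Since $T$ maps the cylinder of a non maximal path onto that of its successor, the
partition of $X$ into cylinders of length $n$ is
$$
\cP_n=\{T^{-j}B_n(v);\ v\in V_n,\ 0\leq j<h_n(v)\}.
$$
The $\sigma$-algebras $\cT_n=\sigma(\cP_n)$ increase and generate the Borel sets.
For $x$ in the atom $T^{-j}B_n(v)$ we set $\tau_n(x)=v$ and $r_n(x)=j$. Thus
\begin{equation}\label{eq:step}
\tau_n(Tx)=\tau_n(x)\quad\text{and}\quad r_n(Tx)=r_n(x)-1
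\qquad\text{for }x\notin B_n.
\end{equation}

For $1\leq m<n$, the \emph{suffix vector} $s_{m,n}(x)\in\NN^{V_m}$ counts, in its
coordinate $u$, the paths of $E_{m,n}$ that start at $u$ and are strictly greater
than $(x_{m+1},\dots,x_n)$. As $r_n(x)$ is the number of paths strictly greater than
$(x_1,\dots,x_n)$, we have
\begin{equation}\label{eq:return}
r_n(x)=r_m(x)+\la s_{m,n}(x),h_m\ra .
\end{equation}
Let $S_{m,n}(u,v)$ be the set of values of $s_{m,n}$ on $\{\tau_m=u,\tau_n=v\}$. It
is in bijection with the set of paths from $u$ to $v$, because the sum of the
coordinates of a suffix vector gives the position of the path in the order. Splitting
$B_m(u)=\{\tau_m=u,r_m=0\}$ into cylinders of length $n$ and using
\eqref{eq:return}, we get a disjoint union of atoms of $\cP_n$:
\begin{equation}\label{eq:split}
B_m(u)=\bigcup_{v\in V_n}\ \bigcup_{s\in S_{m,n}(u,v)}T^{-\la s,h_m\ra}B_n(v).
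\end{equation}
We abbreviate $s_n=s_{n,n+1}$ and $S_n=S_{n,n+1}$.

\subsubsection{Invariant measures}
Let $\mu$ be an invariant probability measure and put $\mu_n(v)=\mu(B_n(v))$. This
is the measure of every cylinder of length $n$ ending at $v$. Hence, for
$s\in S_{m,n}(u,v)$,
\begin{equation}\label{eq:mass}
\mu(\tau_n=v)=h_n(v)\mu_n(v),\qquad
\mu(\tau_m=u,\tau_n=v,s_{m,n}=s)=h_m(u)\mu_n(v).
\end{equation}
All orbits are infinite, so points have measure zero and $\mu(B_n)\to0$.
Expectations and $L^p$ norms always refer to $\mu$.

\subsubsection{Clean representations}
A proper representation of finite rank $d$ is \emph{clean} if there are
$\delta_0>0$ and, for each ergodic measure $\mu$, a set
$I_\mu\subseteq\{1,\dots,d\}$ such that
\begin{equation}\label{eq:clean}
\mu(\tau_n=v)\geq\delta_0\quad\text{for }v\in I_\mu,\ n\geq1,
\qquad\text{and}\qquad
\mu(\tau_n\notin I_\mu)\xrightarrow[n\to+\infty]{}0 .
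\end{equation}
In particular $I_\mu\neq\emptyset$. The definition in \cite{dfm19}, which is based on
\cite{bkms}, also asks that the sets $I_\mu$ be pairwise disjoint. We shall not need
this.

A clean representation has \emph{exact finite rank} for $\mu$ if
$I_\mu=\{1,\dots,d\}$. It is \emph{stable} if
$h_m(u)P_{m,n}(u,v)/h_n(v)>\delta_0/2$ whenever $1\leq m<n$ and $u,v\in I_\mu$.

\section{Continuous eigenvalues of minimal Cantor systems}\label{sec:cont}

Two of the criteria involve a series that has to converge along every sequence of
vertices. The following observation from \cite{dfm19} removes this quantifier.

\begin{lemma}\label{lemma:parity}
Let $a_n:V_n\times V_{n+1}\to[0,+\infty)$ for $n\geq1$. Then
$\sum_n\max a_n<+\infty$ if and only if $\sum_n a_n(u_n,u_{n+1})<+\infty$ for every
sequence of vertices $u_n\in V_n$.
\end{lemma}

\begin{proof}
The direct implication is clear. Conversely, one sequence of vertices attains
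$\max a_n$ for all odd $n$, and another one attains it for all even $n$.
\end{proof}

The next statement is \cite[Theorem~2]{dfm19}. A similar criterion for fusion
tilings is due to Frank and Sadun \cite{fs}.

\begin{theo}\label{theo:cont}
For a minimal Cantor system $(X,T)$ given by a proper Bratteli-Vershik
representation, the following are equivalent:
\begin{enumerate}
\item $\lambda$ is a continuous eigenvalue;
\item $\displaystyle\sum_{n\geq1}\max_{x\in X}
\vvert\alpha\la s_n(x),h_n\ra\vvert<+\infty$;
\item $\displaystyle\sum_{n\geq1}\max_{s\in S_n(u_n,u_{n+1})}
\vvert\alpha\la s,h_n\ra\vvert<+\infty$ for every sequence of vertices
$u_n\in V_n$.
\end{enumerate}
\end{theo}

\begin{proof}
Conditions (2) and (3) are equivalent by Lemma~\ref{lemma:parity}. The number
$\alpha\la s_n(x),h_n\ra=\alpha(r_{n+1}(x)-r_n(x))$ depends only on the edge
$e=x_{n+1}$. Let $\theta(e)$ be its representative modulo $1$ in $(-1/2,1/2]$, and
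note that $\theta$ vanishes on maximal edges. With
$\varepsilon_n=\max_{e\in E_{n+1}}|\theta(e)|$, condition (2) reads
$\sum_n\varepsilon_n<+\infty$.

Assume (2). Since $|\lambda^{-r_{n+1}}-\lambda^{-r_n}|\leq2\pi\varepsilon_n$, the
functions $\lambda^{-r_n}$ converge uniformly to a continuous function $f$ of modulus
$1$. By \eqref{eq:step}, $f(Tx)=\lambda f(x)$ for $x\neq x_{\max}$, and by continuity
for all $x$. This is (1).

Assume (1), and take an eigenfunction with $f(x_{\max})=1$. The point $T^{r_n(x)}x$
lies in $B_n$, so $\lambda^{r_n(x)}f(x)=f(T^{r_n(x)}x)$ tends to $1$ uniformly in $x$.
Hence there is $N\geq1$ such that
\begin{equation}\label{eq:quarter}
\vvert\alpha(r_n(x)-r_m(x))\vvert<1/4\qquad\text{for all }n>m\geq N,\ x\in X.
\end{equation}
For a path $p\in E_{N,n}$ let $\theta(p)\in\RR$ be the sum of $\theta$ over its
edges. By \eqref{eq:quarter}, each term has absolute value less than $1/4$, and
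$\vvert\theta(p)\vvert<1/4$. It follows by induction on the length that
$|\theta(p)|<1/4$. Indeed, after one more edge is added the sum lies in
$(-1/2,1/2)$, where $|\cdot|$ and $\vvert\cdot\vvert$ agree. So for $n>N$ the set
$$
W_n=\{\theta(p);\ p\in E_{N,n}\text{ ends at }d_n\}
$$
has diameter $w_n\leq1/2$.

Fix $n>N$ and choose $e\in E_{n+2}$ with $|\theta(e)|=\varepsilon_{n+1}$. Let $e'$ be
the maximal edge with the same end as $e$. Let $a,a'\in E_{n+1}$ be the maximal edges
ending where $e$ and $e'$ start, respectively. Both start at $d_n$, by (H3). By (H2)
there is an edge $b$ from the end of $e$ to $d_{n+3}$. Appending $(a,e,b)$ or
$(a',e',b)$ to the paths that end at $d_n$ shows that $W_{n+3}$ contains
$W_n+\theta(e)+\theta(b)$ and $W_n+\theta(b)$. Therefore
$$
w_{n+3}\geq w_n+\varepsilon_{n+1}.
$$
Summing over $n>N$ gives $\sum_{n>N}\varepsilon_{n+1}\leq3/2$, which proves (2).
\end{proof}

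\section{Measurable eigenvalues of minimal Cantor systems}\label{sec:meas}

In this section $\mu$ is an ergodic probability measure. For $1\leq m<n$ define
$$
Z_{m,n}(u,v)=\sum_{s\in S_{m,n}(u,v)}\lambda^{\la s,h_m\ra},
\qquad
D_{m,n}=\sum_{u\in V_m}\sum_{v\in V_n}h_m(u)\,|Z_{m,n}(u,v)|\,\mu_n(v).
$$
We have $|Z_{m,n}(u,v)|\leq P_{m,n}(u,v)$, and \eqref{eq:mass} gives
\begin{equation}\label{eq:defect}
1-D_{m,n}=\sum_{u\in V_m}\sum_{v\in V_n}
h_m(u)\bigl[P_{m,n}(u,v)-|Z_{m,n}(u,v)|\bigr]\mu_n(v)\geq0 .
\end{equation}

\subsection{A zero-one law}
Let $g$ be an integrable function with $g\circ T=\lambda g$ almost everywhere outside
$B_n$. Iterating this relation along a tower, we get
\begin{equation}\label{eq:floor}
\int_{T^{-j}B_n(v)}g\,d\mu=\lambda^{-j}\int_{B_n(v)}g\,d\mu
\qquad\text{for }0\leq j<h_n(v).
\end{equation}
So, by \eqref{eq:split}, for $m<n$ and $u\in V_m$,
\begin{equation}\label{eq:key}
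\int_{B_m(u)}g\,d\mu=\sum_{v\in V_n}\overline{Z_{m,n}(u,v)}\int_{B_n(v)}g\,d\mu .
\end{equation}
Both halves of the next proposition come from this identity.

\begin{prop}\label{prop:zeroone}
Let $(X,T)$ be a minimal Cantor system given by any Bratteli-Vershik representation,
and let $\mu$ be an ergodic probability measure.
\begin{itemize}
\item[(i)] If $\lambda$ is an eigenvalue for $\mu$, then $D_{m,n}\to1$ as
$m\to+\infty$, uniformly for $n>m$.
\item[(ii)] If $\lambda$ is not an eigenvalue for $\mu$, then $D_{m,n}\to0$ as
$n\to+\infty$, for every $m\geq1$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $f$ be an eigenfunction of modulus $1$. We apply \eqref{eq:floor} at level
$m$, and then \eqref{eq:key} together with $|\int_{B_n(v)}f\,d\mu|\leq\mu_n(v)$. For
all $n>m$ this gives
$$
\|\EE(f|\cT_m)\|_1=\sum_{u\in V_m}h_m(u)\left|\int_{B_m(u)}f\,d\mu\right|
\leq D_{m,n}\leq1 .
$$
The left side does not depend on $n$ and tends to $\|f\|_1=1$.

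(ii) Fix $m\geq1$ and $u\in V_m$. For $n>m$ and $v\in V_n$ choose $z_n(v)$ of modulus
$1$ such that $z_n(v)\overline{Z_{m,n}(u,v)}=|Z_{m,n}(u,v)|$, and put
$$
g_n(x)=z_n(\tau_n(x))\,\lambda^{-r_n(x)} .
$$
Then $|g_n|=1$, and $g_n\circ T=\lambda g_n$ outside $B_n$ by \eqref{eq:step}. Hence
$$
\|g_n\circ T-\lambda g_n\|_2^2\leq4\mu(B_n)\xrightarrow[n\to+\infty]{}0 .
$$
The operator $g\mapsto g\circ T-\lambda g$ is bounded on $L^2(\mu)$, hence weakly
continuous. So every weak limit $g$ of a subsequence of $(g_n)$ satisfies
$g\circ T=\lambda g$, and $g=0$ because $\lambda$ is not an eigenvalue. By weak
compactness of the unit ball, $g_n\to0$ weakly. Now \eqref{eq:key} gives
$$
\sum_{v\in V_n}|Z_{m,n}(u,v)|\,\mu_n(v)=\int_{B_m(u)}g_n\,d\mu
\xrightarrow[n\to+\infty]{}0 .
$$
Multiplying by $h_m(u)$ and summing over the finite set $V_m$ ends the proof.
\end{proof}

\subsection{The necessary and sufficient condition in finite rank}
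We come to the main theorem, which is \cite[Theorem~10]{dfm19}.

\begin{theo}\label{theo:main}
Let $\mu$ be an ergodic probability measure of a minimal Cantor system $(X,T)$ given
by a proper and clean Bratteli-Vershik representation of finite rank $d$. Each of the
following conditions is necessary and sufficient for $\lambda$ to be an eigenvalue
for $\mu$.
\begin{enumerate}
\item For every $v\in I_\mu$, uniformly for $n>m$,
$$
A_{m,n}(v):=\sum_{u\in I_\mu}\frac{h_m(u)}{h_n(v)}
\Bigg|\sum_{s\in S_{m,n}(u,v)}\lambda^{\la s,h_m\ra}\Bigg|
\xrightarrow[m\to+\infty]{}1 .
$$
\item For every $u\in\{1,\dots,d\}$ and $v\in I_\mu$, uniformly for $n>m$,
$$
\Delta_{m,n}(u,v):=\frac{h_m(u)}{h_n(v)}
\Bigg[P_{m,n}(u,v)-\Bigg|\sum_{s\in S_{m,n}(u,v)}\lambda^{\la s,h_m\ra}\Bigg|\Bigg]
\xrightarrow[m\to+\infty]{}0 .
$$
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Necessity of (2).} The terms of the sum in \eqref{eq:defect} are the
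nonnegative numbers $\mu(\tau_n=v)\Delta_{m,n}(u,v)$. So, for $v\in I_\mu$ and
any $u$,
$$
0\leq\Delta_{m,n}(u,v)\leq(1-D_{m,n})/\delta_0 .
$$
If $\lambda$ is an eigenvalue, (2) follows from Proposition~\ref{prop:zeroone}(i).

\smallskip
\emph{Condition (2) implies (1).} Let $v\in I_\mu$. By \eqref{eq:heights},
$$
1-A_{m,n}(v)=\sum_{u\in I_\mu}\Delta_{m,n}(u,v)
+\sum_{u\notin I_\mu}\frac{h_m(u)}{h_n(v)}P_{m,n}(u,v).
$$
By \eqref{eq:mass}, the last sum is $\mu(\tau_m\notin I_\mu\,|\,\tau_n=v)$, which is
at most $\mu(\tau_m\notin I_\mu)/\delta_0$. By (2) and \eqref{eq:clean}, both sums
tend to $0$ as $m\to+\infty$, uniformly for $n>m$.

\smallskip
\emph{Sufficiency of (1).} Take $v\in I_\mu$, and $m$ such that
$A_{m,n}(v)\geq1/2$ for all $n>m$. Then
$$
D_{m,n}\geq\mu(\tau_n=v)A_{m,n}(v)\geq\delta_0/2\qquad\text{for all }n>m .
$$
By Proposition~\ref{prop:zeroone}(ii), $\lambda$ is an eigenvalue for $\mu$.
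\end{proof}

\subsection{The exact finite rank case}
The last criterion is \cite[Theorem~17]{dfm19}. Its necessity part goes back to
\cite{bdm10}.

\begin{theo}\label{theo:exact}
Let $(X,T)$ be a minimal Cantor system given by a proper and stable Bratteli-Vershik
representation that has exact finite rank for the ergodic measure $\mu$. Then
$\lambda$ is an eigenvalue for $\mu$ if and only if there are functions
$\rho_n:V_n\to\RR$, $n\geq1$, such that
\begin{equation}\label{eq:series}
\sum_{n\geq1}\frac1{M_{n+1}(u_n,u_{n+1})}\sum_{s\in S_n(u_n,u_{n+1})}
\left|\lambda^{\la s,h_n\ra-\rho_{n+1}(u_{n+1})+\rho_n(u_n)}-1\right|^2<+\infty
\end{equation}
for every sequence of vertices $u_n\in V_n$.
\end{theo}

We first restate the condition and then prove the two implications.

\subsubsection{Restating the condition}
Put $c=\delta_0^2/2$. Stability, \eqref{eq:mass} and \eqref{eq:clean} give
\begin{equation}\label{eq:doeblin}
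\mu(\tau_n=u,\tau_{n+1}=v)\geq c\qquad\text{for all }n\geq1,\ u\in V_n,\ v\in V_{n+1}.
\end{equation}
Given functions $\rho_n$, let $F_n=\lambda^{r_n-\rho_n\circ\tau_n}$, and denote by
$a_n(u_n,u_{n+1})$ the $n$-th term of \eqref{eq:series}. By \eqref{eq:return} and
\eqref{eq:mass}, $a_n(u,v)$ is the mean of $|F_{n+1}-F_n|^2$ on
$\{\tau_n=u,\tau_{n+1}=v\}$. Hence
$c\max a_n\leq\|F_{n+1}-F_n\|_2^2\leq\max a_n$. By Lemma~\ref{lemma:parity},
\eqref{eq:series} holds for every sequence of vertices if and only if
\begin{equation}\label{eq:squares}
\sum_{n\geq1}\|F_{n+1}-F_n\|_2^2<+\infty .
\end{equation}

\subsubsection{Proof of the necessity}
If $\alpha=0$, any choice of the $\rho_n$ works, so let $\alpha\neq0$. Let $f$ be an
eigenfunction of modulus $1$, and let $b_n(v)$ be the mean of $\bar f$ on $B_n(v)$.
By \eqref{eq:floor},
$$
f_n:=\EE(\bar f\,|\cT_n)=\lambda^{r_n}\,b_n\circ\tau_n .
$$
For every $v$ we have $0\leq\delta_0(1-|b_n(v)|)\leq1-\|f_n\|_1$, which tends to $0$.
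So $|f_n|\geq1/2$ for all large $n$. For these $n$ choose $\rho_n$ with
$\lambda^{-\rho_n}=b_n/|b_n|$, that is, $F_n=f_n/|f_n|$. For the other $n$ take
$\rho_n=0$. The map $z\mapsto z/|z|$ is $2$-Lipschitz on $\{|z|\geq1/2\}$, so
$|F_{n+1}-F_n|\leq2|f_{n+1}-f_n|$ for large $n$. Martingale increments are
orthogonal, so $\sum_n\|f_{n+1}-f_n\|_2^2\leq1$, and \eqref{eq:squares} follows.

\subsubsection{Proof of the sufficiency}
Assume \eqref{eq:squares} and write $F_{k+1}/F_k=\exp(i\varphi_k)$ with
$\varphi_k\in(-\pi,\pi]$. The function $\varphi_k$ depends only on the edge
$x_{k+1}$. Also $|\varphi_k|\leq\frac\pi2|F_{k+1}-F_k|$, so
$\sum_k\|\varphi_k\|_2^2<+\infty$. For $m<n$ let
$\Phi=\varphi_m+\dots+\varphi_{n-1}$. By \eqref{eq:return} and \eqref{eq:mass},
$$
\EE(e^{i\Phi})=\EE(F_n/F_m)
=\sum_{u,v}\lambda^{\rho_m(u)-\rho_n(v)}h_m(u)Z_{m,n}(u,v)\mu_n(v).
$$
Consequently,
\begin{equation}\label{eq:variance}
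D_{m,n}\geq|\EE(e^{i\Phi})|\geq\EE\cos(\Phi-\EE\Phi)\geq1-\tfrac12\Var(\Phi).
\end{equation}

It remains to bound the variance. This is a standard estimate for Markov chains (see
for instance \cite{ds}), and we include its proof. The measure of a cylinder depends
only on its last vertex, so the conditional law of the edge $x_{l+1}$ given $\cT_l$
depends only on $\tau_l$. Fix $k$. By downward induction on $l\leq k$, the centered
function $\psi_l=\EE(\varphi_k-\EE\varphi_k\,|\cT_l)$ depends only on $\tau_l$, and we
write $\psi_l(u)$ for its value on $\{\tau_l=u\}$. For $1\leq l<k$, orthogonality and
\eqref{eq:doeblin} give
\begin{align*}
\|\psi_{l+1}\|_2^2-\|\psi_l\|_2^2=\|\psi_{l+1}-\psi_l\|_2^2
&\geq c\sum_{u,v}\mu(\tau_l=u)\mu(\tau_{l+1}=v)\bigl(\psi_{l+1}(v)-\psi_l(u)\bigr)^2\\
&=c\bigl(\|\psi_{l+1}\|_2^2+\|\psi_l\|_2^2\bigr).
\end{align*}
Hence $\|\psi_l\|_2\leq\kappa\|\psi_{l+1}\|_2$ with $\kappa=\sqrt{1-c}\in(0,1)$. For
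$j<k$ the function $\varphi_j$ is $\cT_{j+1}$-measurable, so
$\Cov(\varphi_j,\varphi_k)=\EE(\varphi_j\psi_{j+1})$. Since
$\|\psi_k\|_2\leq\|\varphi_k\|_2$, we obtain
$$
|\Cov(\varphi_j,\varphi_k)|\leq\kappa^{k-j-1}\|\varphi_j\|_2\|\varphi_k\|_2
\leq\tfrac12\kappa^{k-j-1}\bigl(\|\varphi_j\|_2^2+\|\varphi_k\|_2^2\bigr).
$$
This bound also holds, trivially, for $j=k$. Summing over $j$ and $k$ gives
$$
\Var(\Phi)\leq K\sum_{k\geq m}\|\varphi_k\|_2^2,
\qquad\text{where }K=\sum_{t\in\ZZ}\kappa^{|t|-1}.
$$
For $m$ large, \eqref{eq:variance} now shows that $D_{m,n}\geq1/2$ for all $n>m$. By
Proposition~\ref{prop:zeroone}(ii), $\lambda$ is an eigenvalue for $\mu$. \qed

\section{Applications}\label{sec:appl}

\subsection{One exponential sum is enough}
The conditions of Theorem~\ref{theo:main} prescribe exact limits, uniformly in a
second index. The zero-one law shows that much less has to be checked.

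\begin{coro}
Under the hypotheses of Theorem~\ref{theo:main}, $\lambda$ is an eigenvalue for $\mu$
if and only if there are $m\geq1$, $u\in V_m$ and $v\in I_\mu$ such that
$Z_{m,n}(u,v)/h_n(v)$ does not tend to $0$ as $n\to+\infty$.
\end{coro}

\begin{proof}
If all these quotients tend to $0$, then $A_{m,n}(v)\to0$ as $n\to+\infty$ for all
$m$ and $v\in I_\mu$, so condition (1) of Theorem~\ref{theo:main} fails. If one of
them does not, then neither does $D_{m,n}\geq\delta_0|Z_{m,n}(u,v)|/h_n(v)$, and
$\lambda$ is an eigenvalue by Proposition~\ref{prop:zeroone}(ii).
\end{proof}

\subsection{Systems of Toeplitz type of any rank}
Suppose that, for each $n$, all the towers of level $n$ have the same height $p_n$.
List the paths of $E_{m,n}$ ending at $v$ in decreasing order, numbering them from
$0$, and let $J_{m,n}(u,v)$ be the set of positions of those that start at $u$. The
path in position $j$ has $\la s,h_m\ra=p_mj$. By Proposition~\ref{prop:zeroone},
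$\lambda$ is an eigenvalue for an ergodic measure $\mu$ if and only if
$$
\sum_{v\in V_n}\mu(\tau_n=v)\,\frac{p_m}{p_n}\sum_{u\in V_m}
\Bigg|\sum_{j\in J_{m,n}(u,v)}\lambda^{p_mj}\Bigg|\xrightarrow[m\to+\infty]{}1
$$
uniformly for $n>m$. This is a version of the criterion of \cite{dfm15} that requires
no bound on the number of towers.

\end{document}
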